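\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Rh}{\widehat{\mathbb{R}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Critical points of $E_6$]{A short proof of the distribution of critical points of the Eisenstein series $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen proved that $E_6$ has one or two critical points in each translate of the basic fundamental domain $F_0$ of $\Gamma_0(2)$, and that these points, when moved back to $F_0$, are dense in three disjoint smooth curves.

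We give a short proof of these results and of their counterparts for $SL(2,\ZZ)$. The function $E_6'+itE_6$, $t\geq0$, never vanishes on a semicircle of symmetry of the modular tessellation, and for large $t$ its zeros lie just above those of $E_6$. This gives a rule that counts the critical points in a polygon from the positions of the zeros of $E_6$. The same rule produces the three curves.
\end{abstract}

\maketitle

\section{Introduction}

The Eisenstein series of weight six is the holomorphic function on the upper half-plane $\HH$ given by
\begin{equation}\label{qexp}
E_6(\tau)=1-504\sum_{n\geq1}\sigma_5(n)q^n,\qquad q=e^{2\pi i\tau},\quad \sigma_5(n)=\sum_{m\mid n}m^5 .
\end{equation}
It satisfies $E_6(\gamma\tau)=(c\tau+d)^6E_6(\tau)$ for $\gamma=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in SL(2,\ZZ)$. Its zeros are simple and form the $SL(2,\ZZ)$-orbit of $i$; see \cite[Chapter VII]{Serre}. These are the only facts about modular forms that we shall use.

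The derivative $E_6'$ is not modular, so its zeros must be located in every fundamental domain separately. Saber and Sebbar \cite{SS} showed that there are infinitely many inequivalent ones. Their method rests on the equivariant function
\begin{equation}\label{phi}
\phi(\tau):=\tau+\frac{6E_6(\tau)}{E_6'(\tau)},
\end{equation}
whose poles are the critical points of $E_6$. After the work of Chen and Lin on $E_2$ and $E_4$ \cite{CL2,CL4}, Chen \cite{Chen} described the distribution of these points completely. The aim of this paper is to derive his four distribution theorems, stated below, from one elementary counting rule.

\subsection{Results for $\Gamma_0(2)$}
The group $\Gamma_0(2)$ consists of the matrices in $SL(2,\ZZ)$ with $c$ even. It has the fundamental domain
\[
F_0:=\{\tau\in\HH\mid 0\leq\re\tau\leq1,\ |\tau-\tfrac12|\geq\tfrac12\}.
\]

\begin{theorem}\label{thm-count}
Let $\gamma=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in\Gamma_0(2)$.
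\begin{itemize}
\item[(1)] If $c=0$, then $\gamma(F_0)$ contains exactly one critical point of $E_6$. The one in $F_0$ is $\frac12+ib_\infty$ for some $b_\infty\in(\frac12,\frac{\sqrt3}{2})$.
\item[(2)] If $c\neq0$, then $\gamma(F_0)$ contains exactly two distinct critical points of $E_6$.
\end{itemize}
All these points are simple zeros of $E_6'$ and lie in the interior of $\gamma(F_0)$.
\end{theorem}

The reason for (2) is easy to describe. When $c\neq0$, the triangle $\gamma(F_0)$ lies below one semicircle and above two others, and each of the three carries one zero of $E_6$. As $t$ increases from $0$, the zeros of $E_6'+itE_6$ can neither cross these semicircles nor approach the cusps. For large $t$ they lie just above the zeros of $E_6$, so two of them are inside the triangle. Hence two were inside at $t=0$.

Let $\cD_0$ be the set of points of $F_0$ that are $\Gamma_0(2)$-equivalent to a critical point of $E_6$. We write $\Rh=\RR\cup\{\infty\}$ and take closures in the Riemann sphere. For a curve $\cC$, the symbol $\partial\cC$ denotes its two ends.

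\begin{theorem}\label{thm-curves}
The interior of $F_0$ contains three pairwise disjoint, embedded, real-analytic curves $\cC_1,\cC_2,\cC_3$ with
\[
\partial\cC_1=\{0,1\},\qquad \partial\cC_2=\{0,\tfrac14+i\infty\},\qquad \partial\cC_3=\{1,\tfrac34+i\infty\}
\]
and
\[
\cD_0\subset\cC_1\cup\cC_2\cup\cC_3=\overline{\cD_0}\cap F_0=\overline{\cD_0}\setminus\{0,1,\infty\}.
\]
The function $\phi$ maps them homeomorphically onto $\Rh\setminus[0,1]$, $(0,+\infty)$ and $(-\infty,1)$, respectively.
\end{theorem}

\subsection{Results for $SL(2,\ZZ)$}
For the full modular group we use the fundamental domain
\[
F:=\{\tau\in\HH\mid 0\leq\re\tau\leq1,\ |\tau|\geq1,\ |\tau-1|\geq1\},
\]
and we let $\cD$ be the set of points of $F$ that are $SL(2,\ZZ)$-equivalent to a critical point of $E_6$.

\begin{theorem}\label{thm-count-F}
Let $\gamma=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in SL(2,\ZZ)$ and $C=-d/c\in\Rh$.
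\begin{itemize}
\item[(1)] If $C\in(0,1)\cup\{\infty\}$, then $\gamma(F)$ contains no critical point of $E_6$.
\item[(2)] Otherwise it contains exactly one. This point is on the boundary of $\gamma(F)$ precisely when $C\in\{0,1\}$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-curves-F}
Each of the disjoint sets $\cC_<:=\cC_2\cap F$ and $\cC_>:=\cC_3\cap F$ is a single real-analytic arc. They run from points of $\partial F$ to $\frac14+i\infty$ and $\frac34+i\infty$, respectively, and
\[
\cD\subset\cC_<\cup\cC_>=\overline{\cD}\cap F=\overline{\cD}\setminus\{\infty\}.
\]
\end{theorem}

\begin{remark}[Earlier proofs]
Chen's proof uses two continuity arguments, Ramanujan's differential equations, and a monotonicity theorem for $E_2$ from \cite{CL2}. Gun and Oesterl\'e \cite{GO} had counted the critical points of every $E_k$, $k\geq4$, in the translates of the standard fundamental domain, by following the variation of the argument along the unit circle. They also studied the real locus of the analogue of $\phi$. Van Ittersum and Ringeling \cite{IR} extended the count to all modular forms with real coefficients.

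The closest work is that of Bonk \cite{Bonk}. He shows that $\phi$ maps the triangle $T$ of Section~\ref{sec-count} conformally onto an explicit circular triangle, and deduces Theorem~\ref{thm-count}. One of his proofs determines $\phi$ on each side of $T$ and applies an extension of the argument principle. The other computes a Schwarzian derivative; see also Steinmetz \cite{St}. Bonk's theorem describes the nonreal values of $\phi$ as well, which we do not consider.
\end{remark}

\begin{remark}[The present proof]
We need no other modular or quasimodular form, no differential equation, no formula for $\phi'$, and no tracking of boundary values or arguments. Lemma~\ref{lem-equiv} is the known equivariance of $\phi$ \cite{SS}, and on the unit circle the identity \eqref{radial} is a form of the one used in \cite[\S2.5]{GO} and \cite{IR}. The combination $f'+itf$ is familiar from the Hermite--Biehler theory of real polynomials. To our knowledge, its use to deform critical points into zeros of a modular form, and the resulting Theorem~\ref{thm-rule}, are new.
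\end{remark}

Section~\ref{sec-rule} establishes the counting rule, and Section~\ref{sec-count} deduces Theorem~\ref{thm-count}. The curves are constructed in Section~\ref{sec-curves}. Theorems~\ref{thm-count-F} and~\ref{thm-curves-F} follow in Section~\ref{sec-F}.

\section{Counting in a polygon}\label{sec-rule}

In this section we count the solutions of $\phi=C$, $C\in\Rh$, in a polygon bounded by lines of symmetry. Write $y=\im\tau$, and let $G$ be the group of hyperbolic isometries generated by $SL(2,\ZZ)$ and $\tau\mapsto-\bar\tau$. Since $E_6$ is modular of weight $6$ and $E_6(-\bar\tau)=\overline{E_6(\tau)}$,
\begin{equation}\label{inv}
y^3|E_6(\tau)|\quad\text{is invariant under }G.
\end{equation}

By a \emph{polygon} we mean a closed convex hyperbolic polygon $P\subset\HH$ of finite area, whose ideal vertices lie in $\QQ\cup\{\infty\}$, and such that the reflection in each side belongs to $G$. Its \emph{walls} are the complete geodesics that carry its sides. Let $N_P(C)$ be the number of solutions of $\phi=C$ in $P$, counted with multiplicity.

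\begin{theorem}[Counting rule]\label{thm-rule}
Let $P$ be a polygon, and suppose that $C\in\Rh$ is not an end of a wall of $P$. Then $\phi\neq C$ on $\partial P$, and $N_P(C)$ is the number of zeros $z\in P$ of $E_6$ such that every wall through $z$ has $P$ and $C$ on the same side.
\end{theorem}

The following lemma allows us to move $C$ to $\infty$.

\begin{lemma}\label{lem-equiv}
Let $\gamma=\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in SL(2,\RR)$ and $f(\tau)=(c\tau+d)^{-6}E_6(\gamma\tau)$. Then
\[
\phi(\gamma\tau)=\gamma\Bigl(\tau+\frac{6f(\tau)}{f'(\tau)}\Bigr).
\]
Hence $\gamma$ maps the zeros of $f'$ onto the solutions of $\phi=\gamma(\infty)$, preserving multiplicities. Moreover, $\phi$ commutes with every element of $G$.
\end{lemma}

\begin{proof}
Put $j=c\tau+d$ and $h=6f/f'$. Logarithmic differentiation of $E_6(\gamma\tau)=j^6f(\tau)$ gives $j^{-2}(E_6'/E_6)(\gamma\tau)=6c/j+6/h$, and so
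\[
\phi(\gamma\tau)-\gamma\tau=\frac{h}{j(j+ch)}=\gamma(\tau+h)-\gamma\tau .
\]
The zeros of $f$ are simple, so the poles of $h$ are the zeros of $f'$, with the same orders. Finally, $f=E_6$ when $\gamma\in SL(2,\ZZ)$, and $\phi(-\bar\tau)=-\overline{\phi(\tau)}$ by \eqref{qexp}.
\end{proof}

In particular, for $\gamma\in SL(2,\ZZ)$ we have, with equal multiplicities,
\begin{equation}\label{dict}
E_6'(\gamma\tau)=0\iff\phi(\tau)=\gamma^{-1}(\infty)=-d/c .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-rule}]
Choose $\gamma\in SL(2,\RR)$ with $\gamma(\infty)=C$, let $f$ be as in Lemma~\ref{lem-equiv}, and put $R=\gamma^{-1}(P)$. No wall of $R$ ends at $\infty$, so the walls of $R$ are semicircles and its ideal vertices are real. We have to count the zeros of $f'$ in $R$. Consider
\[
g_t:=f'+itf,\qquad t\geq0 .
\]

\smallskip
\textbf{Step 1.} \emph{No $g_t$ vanishes on a wall $|\tau-m|=r$ of $R$.}

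We have $y^3|f(\tau)|=(\im\gamma\tau)^3|E_6(\gamma\tau)|$. By \eqref{inv}, this function is invariant under inversion in the wall. At a point of the wall where $f\neq0$, the radial derivative of its logarithm therefore vanishes:
\begin{equation}\label{radial}
3+\re\frac{(\tau-m)f'(\tau)}{f(\tau)}=0 .
\end{equation}
Thus $\re\bigl((\tau-m)g_t/f\bigr)=-3-ty<0$. At a point where $f=0$, we have $g_t=f'\neq0$.

\smallskip
\textbf{Step 2.} \emph{Each ideal vertex $p$ has a neighborhood in $R$ in which neither $f$ nor any $g_t$ vanishes.}

Choose $\delta\in SL(2,\ZZ)$ with $\delta\gamma(p)=\infty$. Then $w:=\delta\gamma(\tau)=\alpha-\kappa/(\tau-p)$ with $\alpha\in\RR$ and $\kappa>0$. By modularity, $f(\tau)$ is a nonzero constant times $(\tau-p)^{-6}E_6(w)$, so
\[
\frac{f'(\tau)}{f(\tau)}=-\frac{6}{\tau-p}+\frac{\kappa}{(\tau-p)^2}\,\frac{E_6'(w)}{E_6(w)} .
\]
As $\tau\to p$ in $R$, it stays between two semicircles ending at $p$. Hence $\tau-p\sim iy$ and $\im w\sim\kappa/y$. By \eqref{qexp}, $E_6(w)\to1$ and $E_6'(w)=O(e^{-2\pi\im w})$, so $yf'/f\to6i$. Near $p$ we thus have $f\neq0$ and $\im(g_t/f)\geq\im(f'/f)>0$ for all $t\geq0$.

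\smallskip
\textbf{Step 3.} \emph{We let $t\to+\infty$.}

By Steps 1 and 2, the zeros of all the $g_t$ in $R$ lie in one compact set and avoid $\partial R$. By Hurwitz's theorem their number is locally constant in $t$, hence constant. So $N_P(C)$ is the number of zeros in $R$ of
\[
f-i\varepsilon f'=-i\varepsilon\, g_{1/\varepsilon},\qquad\varepsilon>0 .
\]
As $\varepsilon\to0$, these zeros approach the finitely many zeros of $f$ in $R$. Each such zero $z$ of $f$ is simple. By the implicit function theorem, $f-i\varepsilon f'$ has exactly one zero near $z$, which is simple and equals
\[
z_\varepsilon=z+i\varepsilon+O(\varepsilon^2).
\]
If the wall $|\tau-m|=r$ passes through $z$, then for small $\varepsilon$
\[
|z_\varepsilon-m|^2=r^2+2\varepsilon\im z+O(\varepsilon^2)>r^2,
\]
so $z_\varepsilon$ is on the same side of it as $\infty$. For every other wall, $z_\varepsilon$ is on the same side as $R$. Therefore $z_\varepsilon\in R$ if and only if every wall through $z$ has $R$ and $\infty$ on the same side. Applying $\gamma$ gives the theorem.
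\end{proof}

\begin{remark}
With $6$ and $3$ replaced by $k$ and $k/2$, this proof applies to any modular form of weight $k>0$ for $SL(2,\ZZ)$ with real coefficients, nonzero constant term and simple zeros.
\end{remark}

\section{One or two critical points in $\gamma(F_0)$}\label{sec-count}

We now apply the rule to prove Theorem~\ref{thm-count}. Besides $F_0$ and $F$, we use the triangles
\begin{align*}
T&:=\{\tau\in\HH\mid 0\leq\re\tau\leq\tfrac12,\ |\tau|\geq1\},\\
Q&:=\{\tau\in\HH\mid 0\leq\re\tau\leq\tfrac12,\ |\tau-1|\geq1\},\\
S&:=\{\tau\in\HH\mid |\re\tau|\leq\tfrac12,\ |\tau|\geq1\}.
\end{align*}
Put $\rho=e^{\pi i/3}$, and name the following elements of $G$:
\[
\iota(\tau)=\frac1{\bar\tau},\qquad \mu(\tau)=1-\bar\tau,\qquad \gamma_1(\tau)=\frac1{1-\tau},\qquad \gamma_2=\gamma_1^2=\mu\iota .
\]
Here $\gamma_1$ is the rotation of order three about $\rho$ that sends $\infty\mapsto0\mapsto1\mapsto\infty$. As Figure~\ref{fig} shows,
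\begin{equation}\label{decomp}
Q=T\cup\iota(T),\qquad F=T\cup\mu(T),\qquad F_0=Q\cup\gamma_1(Q)\cup\gamma_2(Q),
\end{equation}
and $\gamma_2(Q)=\mu(Q)$. All five sets are polygons in our sense, since their walls are $G$-images of the lines $\re\tau=0$ and $\re\tau=\frac12$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=3.8]
\draw[gray] (-0.15,0)--(1.15,0);
\draw[thick] (0,1.45)--(0,0) arc (180:0:0.5) --(1,1.45);
\draw (0,0) arc (180:120:1);
\draw (1,0) arc (0:60:1);
\draw (0.5,0.866)--(0.5,1.45);
\draw[dashed] (0,1) arc (90:60:1);
\fill (0,1) circle (0.014);
\fill (1,1) circle (0.014);
\fill (0.5,0.5) circle (0.014);
\node[left] at (0,1) {$i$};
\node[right] at (1,1) {$1+i$};
\node[below] at (0.5,0.5) {$\frac{1+i}{2}$};
\node[below] at (0,0) {$0$};
\node[below] at (1,0) {$1$};
\node[right] at (0.5,0.9) {$\rho$};
\node at (0.25,1.2) {$T$};
\node at (0.17,0.81) {$\iota(T)$};
\node at (0.5,0.63) {$\gamma_1(Q)$};
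\node at (0.75,1.2) {$\gamma_2(Q)$};
\end{tikzpicture}
\caption{The domain $F_0$ and its three zeros of $E_6$.}\label{fig}
\end{figure}

Theorem~\ref{thm-rule} gives the table below. It is valid for every $C$ not listed in the second column, and $[\,\cdot\,]$ equals $1$ or $0$ according as the enclosed statement is true or false.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
P&\text{ends of the walls}&\text{zeros of }E_6&N_P(C)\\ \hline
T&-1,\,0,\,\frac12,\,1,\,\infty&i&[C>1]\\
Q&0,\,\frac12,\,2,\,\infty&i&[C>0]\\
S&\pm1,\,\pm\frac12,\,\infty&i&[\,|C|>1]\\
F&-1,\,0,\,1,\,2,\,\infty&i,\ 1+i&[C>1]+[C<0]\\
F_0&0,\,1,\,\infty&i,\ 1+i,\ \frac{1+i}2&[C>0]+[C<1]+[C(C-1)>0]=2
\end{array}
\]
Indeed, at $i$ the walls $\re\tau=0$ and $|\tau|=1$, when present, impose $C>0$ and $|C|>1$. At $1+i$ the walls $\re\tau=1$ and $|\tau-1|=1$ impose $C<1$ and $|C-1|>1$. At $\frac{1+i}{2}$ the wall $|\tau-\frac12|=\frac12$ imposes $C(C-1)>0$. In each case the solutions lie in the interior of $P$.

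\begin{lemma}\label{lem-omit}
The values in $\Rh$ that $\phi$ takes on $T$ lie in $[1,+\infty)$. Those that it takes on $\iota(T)$ lie in $(0,1]$.
\end{lemma}

\begin{proof}
For real $C<1$ we have $N_T(C)=0$, except possibly when $C\in\{-1,0,\frac12\}$. These three values are excluded by $N_Q(-1)=N_S(0)=N_F(\frac12)=0$, because $Q$, $S$ and $F$ contain $T$. To exclude $\infty$, write
\begin{equation}\label{deriv}
E_6'(\tau)=-1008\pi i\,q\Bigl(1+\sum_{n\geq2}n\sigma_5(n)q^{n-1}\Bigr).
\end{equation}
On $T$ we have $|q|\leq e^{-\pi\sqrt3}<\frac1{200}$, so the sum has modulus at most $\sum_{n\geq2}n^7\,200^{1-n}$. This series has first term $0.64$ and successive ratios below $\frac1{10}$, so it is less than $1$. Thus $E_6'\neq0$ on $T$. The second assertion follows from $\phi\circ\iota=\iota\circ\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-count}]
(1) By periodicity we may take $\gamma(F_0)=F_0$. Lemma~\ref{lem-omit} shows that $E_6'$ has no zero in $Q$, and hence none in $\mu(Q)=\gamma_2(Q)$. Since $N_Q(1)=1$, \eqref{dict} shows that it has exactly one zero in $\gamma_1(Q)$, which is simple and interior. By uniqueness this zero is fixed by $\mu$, so it lies on the open segment from $\frac{1+i}2$ to $\rho$.

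(2) Here $c\neq0$ is even and $d$ is odd, so $C=-d/c\notin\{0,1,\infty\}$. Thus $N_{F_0}(C)=2$, with no solution on $\partial F_0$. By \eqref{dict}, it remains to see that the two solutions are distinct. The map $\gamma_1$ preserves $F_0$, commutes with $\phi$, and permutes the intervals $(-\infty,0)$, $(0,1)$, $(1,+\infty)$ cyclically. So we may assume $C>1$. Then $N_T(C)=1$, so one solution is simple, and the other is therefore different from it.
\end{proof}

\section{Construction of the three curves}\label{sec-curves}

To prove Theorem~\ref{thm-curves}, we construct one curve in $Q$ and rotate it by $\gamma_1$.

\begin{lemma}\label{lem-psi}
For each real $C>0$, the equation $\phi=C$ has a unique solution $\psi(C)$ in $Q$. The map $\psi$ is a real-analytic embedding of $(0,+\infty)$ into the interior of $Q$, with the following properties.
\begin{itemize}
\item[(1)] $\psi(1/C)=\iota(\psi(C))$. The point $\psi(C)$ is interior to $T$ for $C>1$, on the unit circle for $C=1$, and outside $T$ for $C<1$.
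\item[(2)] $\psi(C)\to\frac14+i\infty$ as $C\to+\infty$, and $\psi(C)\to0$ as $C\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C>1$. The table gives exactly one solution in $T$, simple and interior, and Lemma~\ref{lem-omit} shows that there is none in $\iota(T)$. Applying $\iota$ settles the case $0<C<1$. For $C=1$, the equality $N_Q(1)=1$ gives one simple solution in the interior of $Q$, which is fixed by $\iota$ by uniqueness. This defines $\psi$ and proves (1).

Since each solution is simple and interior, uniqueness shows that $\psi$ agrees locally with a holomorphic inverse of $\phi$. So $\psi$ is real-analytic with nonzero derivative, and $\phi$ is its continuous inverse.

By Lemma~\ref{lem-omit}, $\phi$ is bounded on compact subsets of $T$. Hence $\im\psi(C)\to+\infty$ as $C\to+\infty$. For $\tau=\psi(C)$, formulas \eqref{qexp} and \eqref{deriv} then give
\[
Cq=q\,\phi(\tau)\longrightarrow\frac{i}{168\pi}.
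\]
Therefore $\arg q=2\pi\re\psi(C)\in[0,\pi]$ tends to $\frac\pi2$. The limit as $C\to0$ follows from (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-curves}]
Define
\[
\cC_2:=\psi\bigl((0,+\infty)\bigr),\qquad \cC_1:=\gamma_1(\cC_2),\qquad \cC_3:=\gamma_2(\cC_2)=\mu(\cC_2),
\]
where the last equality uses $\iota(\cC_2)=\cC_2$. These curves lie in the interiors of $Q$, $\gamma_1(Q)$ and $\gamma_2(Q)$, so they are disjoint. Their ends and their images under $\phi$ are as stated, by Lemma~\ref{lem-psi} and equivariance. By Lemma~\ref{lem-omit}, $\cC_2$ is the set of all points of $Q$ at which $\phi\in\Rh$. Hence \eqref{decomp} gives
\begin{equation}\label{locus}
\cC_1\cup\cC_2\cup\cC_3=\{\tau\in F_0\mid\phi(\tau)\in\Rh\}.
\end{equation}

By \eqref{dict}, $\cD_0$ consists of the points of $F_0$ at which $\phi$ takes a value in the orbit $\Gamma_0(2)\cdot\infty$. This orbit contains every reduced fraction with even denominator, so it is dense in $\Rh$. Since $\phi$ maps each curve homeomorphically onto an open arc of $\Rh$, the set $\cD_0$ is a dense subset of the union of the curves. Taking the closure of this union adds only the ends $0$, $1$ and $\infty$.
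\end{proof}

\begin{remark}
In \cite[Section 6]{Chen}, a direct computation identifies $\phi(\tau)$ with the monodromy parameter of a linear differential equation on the torus $\mathbb{C}/(\ZZ+\ZZ\tau)$. The monodromy interpretation of the curves given there follows from that computation together with \eqref{dict} and \eqref{locus}. We do not repeat the computation.
\end{remark}

\section{Passage to fundamental domains of $SL(2,\ZZ)$}\label{sec-F}

It remains to intersect the curves with $F$.

\begin{proof}[Proof of Theorems \ref{thm-count-F} and \ref{thm-curves-F}]
Since $Q\cap F=T$ and $\mu(F)=F$, Lemma~\ref{lem-psi} gives
\[
\cC_<=\psi\bigl([1,+\infty)\bigr),\qquad \cC_>=\mu(\cC_<).
\]
These are real-analytic arcs from $\psi(1)$ to $\frac14+i\infty$ and from $\mu(\psi(1))$ to $\frac34+i\infty$. Their initial points lie on $\partial F$, and all their other points are interior to $F$. By Lemma~\ref{lem-omit} and $F=T\cup\mu(T)$,
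\[
\cC_<\cup\cC_>=\{\tau\in F\mid\phi(\tau)\in\Rh\}.
\]
The function $\phi$ maps $\cC_<$ homeomorphically onto $[1,+\infty)$ and $\cC_>$ onto $(-\infty,0]$, and it sends the initial points to $1$ and $0$. Theorem~\ref{thm-count-F} now follows from \eqref{dict}.

Again by \eqref{dict}, $\cD$ is the set of points of $F$ at which $\phi\in\QQ\cup\{\infty\}$. It is therefore dense in $\cC_<\cup\cC_>$, and the closure of this union adds only $\infty$. This proves Theorem~\ref{thm-curves-F}.
\end{proof}

\end{document}
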